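\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ham}{\mathcal{H}_V}
\newcommand{\eV}{\epsilon_V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nH}[1]{\|#1\|_{H^1}}
\newcommand{\nD}[1]{\|#1\|_{H^{-1}}}
\newcommand{\ua}{\underline{\alpha}}

\title{A short proof of Newton's law for solitary waves\\ in a slowly varying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"ohlich, Gustafson, Jonsson and Sigal showed that a solitary wave of a generalized nonlinear Schr\"odinger equation moves through a slowly varying potential like a Newtonian particle. We give an elementary proof of their theorem. The frequency and the boost are read off from the mass and the momentum of the solution, and the position and the phase solve an explicit relaxation equation. The proof needs no orthogonal decomposition, no implicit function theorem for the modulation parameters, and no localization of densities.

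Our hypotheses are those used in the original proof. Three of them are missing from the original statement, and we show by an example that they cannot all be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the motion of solitary waves under the equation
\begin{equation}\label{eq:nls}
 i\partial_t\psi=(-\Delta+V)\psi-f(\psi),\qquad \psi|_{t=0}=\psi_0\in H^1(\R^d,\mathbb C).
\end{equation}
Here $f$ is a focusing nonlinearity, for instance a power or a Hartree term. The potential $V\in C^2(\R^d)$ is real and bounded, and it varies slowly:
\begin{equation}\label{eq:V}
 |\nabla V|\le C_V\eV,\qquad |\nabla^2V|\le C_V\eV^2,\qquad 0<\eV\ll1 .
\end{equation}
Let $\eta_\mu$ be a positive radial solution of
\begin{equation}\label{eq:profile}
 (-\Delta+\mu)\eta_\mu=f(\eta_\mu),
\end{equation}
and put $(S_{a,v,\gamma}u)(x):=e^{i(\frac12v\cdot(x-a)+\gamma)}u(x-a)$. Then $S_{a,v,\gamma}\eta_\mu$ is the solitary wave with position $a$, velocity $v$, phase $\gamma$ and frequency $\mu$. We take initial data near such a wave,
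\begin{equation}\label{eq:data}
 \nH{e^{-\frac i2v_0\cdot x}(\psi_0-S_{a_0,v_0,\gamma_0}\eta_{\mu_0})}\le\epsilon_0 ,
\end{equation}
and write $\epsilon:=\eV+\epsilon_0$. For pure powers the result reads as follows. The general case is Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\begin{theorem}\label{thm:power}
Let $f(\psi)=\lambda|\psi|^{2s}\psi$ with $\lambda>0$ and $0<s<2/d$. Fix a compact interval $I_0\subset(0,\infty)$ and any $T>0$. Suppose that \eqref{eq:V} and \eqref{eq:data} hold, with $\mu_0\in I_0$ and $\epsilon$ small enough. Then, for $0\le t\le T/\eV$,
\begin{equation}\label{eq:dec}
 \psi=S_{a,v,\gamma}(\eta_\mu+w),\qquad \nH{w}=O(\epsilon),
\end{equation}
where the parameters are $C^1$ in $t$, start within $O(\epsilon_0)$ of $(a_0,v_0,\gamma_0,\mu_0)$, and obey
\begin{equation}\label{eq:newton}
\begin{aligned}
 \dot a&=v, &\qquad \tfrac12\dot v&=-\nabla V(a)+O(\epsilon^2),\\
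 \dot\mu&=0, & \dot\gamma&=\mu-V(a)+\tfrac14|v|^2+O(\epsilon^2).
\end{aligned}
\end{equation}
\end{theorem}

Both theorems are due to Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}. They state them for $t\le T/(\eV+\epsilon_0^2)$ with some $T>0$, and with errors $O(\epsilon^2)$ in all four equations. Their work was preceded by that of Fr\"ohlich, Tsai and Yau \cite{FTY} on the Hartree equation and of Bronski and Jerrard \cite{BJ} on powers.

There are two established routes to such estimates, both built on the stability theory of Weinstein \cite{W85,W86} and of Grillakis, Shatah and Strauss \cite{GSS}. The first is that of \cite{FGJS}. One projects $\psi$ skew-orthogonally onto the manifold of solitary waves by the implicit function theorem, solves a coupled system for the derivatives of the $2d+2$ parameters, and proves coercivity of the Hessian on the skew-orthogonal complement. This route has been taken to longer times in \cite{JFGS,AS} and, for the cubic equation on the line, to smaller errors by Holmer and Zworski \cite{HZ}. The second route starts with \cite{BJ} and Keraani \cite{Ke}; a recent version is that of Ardila and Carles \cite{AC}. One starts from an exact solitary wave and compares localized mass and momentum densities with point masses on the classical trajectory, using Weinstein's modulational estimate. This gives no equation for the phase. Benci, Ghimenti and Micheletti \cite{BGM} obtain, in a different scaling, a qualitative Newton law for the barycenter.

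Our proof avoids both the projection and the localization. We choose the constant $\mu$ so that $\eta_\mu$ has the mass of $\psi$, and we pass to a frame in which $\psi$ has zero momentum. The position and phase of the frame solve an explicit, globally solvable differential equation. It is the expected equation plus a correction $\alpha$, which measures how far the frame lags behind the wave. Because mass and momentum are matched, the equation for $\alpha$ is
\[
 \dot\alpha=-\alpha+\text{terms of second order}.
\]
Hence $\alpha$ is of second order, and one application of Gronwall's inequality to the energy in the frame completes the proof. The lower bound on that energy comes from the Cauchy--Schwarz inequality, with no auxiliary minimization problem.

Several ingredients are borrowed. Working at fixed mass with the total momentum is the viewpoint of \cite{BJ,Ke}. The Lyapunov functional, its coercivity and the generalized zero modes go back to \cite{W85,W86}; see \cite{AC} for a related derivation of coercivity from minimality. The energy identity \eqref{eq:dE} is a case of one in \cite[Section~7]{FGJS}. Stannat \cite{St} replaced a phase condition by a relaxation equation for fronts of the Nagumo equation, and the device resembles Baumgarte's stabilization of constraints \cite{Ba}. Our contribution is the observation that these ideas fit together and give the second order errors in \eqref{eq:newton}. Every step in the proof of Theorem~\ref{thm:main} is proved below.

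Section~\ref{sec:main} states the hypotheses and the general theorem, and Section~\ref{sec:cons} collects standard identities. The frame is constructed in Section~\ref{sec:frame}. Sections~\ref{sec:up} and~\ref{sec:low} bound the energy from above and below, and Section~\ref{sec:proof} concludes. The appendix contains a counterexample and is not used in the proofs.

\emph{Notation.} Function spaces are regarded as real spaces. We write $\ip ug=\operatorname{Re}\int u\bar g$, also for the pairing of $H^1$ with $H^{-1}$, and $\|\cdot\|$ for the $L^2$ norm. Constants $C$ depend only on $f$, the family $\eta_\mu$, $I_0$ and $C_V$. In the theorems, the implied constants and the threshold for $\epsilon$ may also depend on $T$. None of them depends on $a_0$, $v_0$ or $\gamma_0$.

\section{Hypotheses and main result}\label{sec:main}

For $f=F'$ we define
\[
 \E_\mu(u):=\tfrac12\|\nabla u\|^2+\tfrac\mu2\|u\|^2-F(u),\qquad
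 m(\mu):=\tfrac12\|\eta_\mu\|^2,
\]
and $L_\mu:=\E_\mu''(\eta_\mu):H^1\to H^{-1}$. Equation \eqref{eq:profile} says that $\E_\mu'(\eta_\mu)=0$. The conditions listed in \cite{FGJS} are these.

\begin{itemize}
\item[(A)] (Energy) $f=F'$ with $F\in C^3(H^1,\R)$, and $F''$, $F'''$ are bounded on bounded sets.
\item[(B)] (Symmetries) $F$ is invariant under all $S_{a,v,\gamma}$, rotations and complex conjugation.
\item[(C)] (Solitary waves) For $\mu$ in an interval $I$, \eqref{eq:profile} has a positive radial solution $\eta_\mu\in L^2\cap C^2$, and $|x|^3\eta_\mu$, $|x|^2\nabla\eta_\mu$, $|x|^2\partial_\mu\eta_\mu$ belong to $L^2$.
\item[(D)] (Slope) $m'(\mu)>0$ on $I$.
\item[(E)] (Well-posedness) Equation \eqref{eq:nls} is globally well posed in $H^1$ and $H^2$.
\item[(F)] (Null space) $\ker L_\mu=\operatorname{span}\{i\eta_\mu,\partial_1\eta_\mu,\dots,\partial_d\eta_\mu\}$ for $\mu\in I$.
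\end{itemize}

We read (C) and (E) as they are used in \cite{FGJS}. Thus $\mu\mapsto\eta_\mu$ is a $C^1$ curve in $H^1$ whose weighted norms are locally bounded. For $k=1,2$, data in $H^k$ give solutions in $C(\R_+;H^k)\cap C^1(\R_+;H^{k-2})$, and solutions depend continuously on the data in $H^1$.

The proof in \cite{FGJS} uses three more properties, which we list as well.

\begin{itemize}
\item[(G1)] $\eta_\mu$ is a local minimizer of $\E_\mu$ on the sphere $\|u\|=\|\eta_\mu\|$.
\item[(G2)] $L_\mu$ has closed range.
\item[(G3)] $\ip{f(u)}{iVu}=0$ for all $u\in H^1$.
\end{itemize}

Condition (G1). This is asserted in Section~3 of \cite{FGJS} and is the input to Appendix~B there. It does not follow from (A)--(F), and without it the theorem is false, as we show in Appendix~\ref{app}.

Condition (G2). In \cite{FGJS} this enters in the stronger form that the essential spectrum of $L_\mu$ is $[\mu,\infty)$ (Section~8 and Appendices~C and~D). It holds if $\mu>0$ and $f'(\eta_\mu):H^1\to H^{-1}$ is compact.

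Condition (G3). This is the continuity equation for $|\psi|^2$ tested against $V$, which is used in Section~7 of \cite{FGJS}. It holds whenever $f(u)$ is a real function times $u$.

In particular, (G2) and (G3) are automatic for the local and Hartree nonlinearities discussed in \cite{FGJS}.

\begin{theorem}\label{thm:main}
Assume {\rm(A)--(F)} and {\rm(G1)--(G3)}. Fix a compact interval $I_0$ in the interior of $I$ and any $T>0$. Suppose that \eqref{eq:V} and \eqref{eq:data} hold, with $\mu_0\in I_0$ and $\epsilon$ small enough. Then there are $C^1$ parameters $(a,v,\gamma,\mu)$, starting within $O(\epsilon_0)$ of $(a_0,v_0,\gamma_0,\mu_0)$, such that \eqref{eq:dec} and \eqref{eq:newton} hold for $0\le t\le T/\eV$.
\end{theorem}

\section{Conservation laws and zero modes}\label{sec:cons}

This section records the standard identities that we need. Let
\[
 \Ham(\psi):=\tfrac12\int\big(|\nabla\psi|^2+V|\psi|^2\big)-F(\psi),\qquad
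 J(\psi):=\operatorname{Im}(\bar\psi\nabla\psi).
\]

\begin{lemma}\label{lem:cons}
Along a solution of \eqref{eq:nls}, $\|\psi\|$ and $\Ham(\psi)$ are constant, and
\begin{equation}\label{eq:balance}
 \partial_t\int J(\psi)=-\int|\psi|^2\nabla V,\qquad
 \partial_t\,\frac12\int V|\psi|^2=\int\nabla V\cdot J(\psi).
\end{equation}
\end{lemma}

\begin{proof}
The integrated identities pass to limits in $H^1$, so by (E) we may take $\psi_0\in H^2$. For $M=1$, $-i\partial_j$ or $V$,
\[
 \tfrac12\partial_t\ip{M\psi}{\psi}=\ip{iM\psi}{-\Delta\psi+V\psi-f(\psi)} .
\]
The term with $f$ vanishes, by (B) in the first two cases and by (G3) in the third. Integration by parts gives conservation of mass and \eqref{eq:balance}. Next, $g=\psi(t+h)-\psi(t)$ satisfies $\nH g^2\le C\|g\|\,\|g\|_{H^2}=o(h)$. Since $\Ham'(\psi)=i\partial_t\psi\in L^2$, Taylor's formula gives $\partial_t\Ham(\psi)=\ip{i\partial_t\psi}{\partial_t\psi}=0$.
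\end{proof}

Fix a compact interval $I_1\subset I$ containing $I_0$ in its interior. From now on $\mu\in I_1$, and we omit it from $\eta,\E,L,m$. Introduce
\[
 K_0:=-i,\quad K_j:=\partial_j,\qquad
 z_0:=\frac{i\partial_\mu\eta}{m'},\quad z_j:=\frac{x_j\eta}{m}\qquad(1\le j\le d),
\]
and $\ell(g):=(\ip{z_k}{g})_{k=0}^d\in\R^{d+1}$. By (C), $\nH{z_k}+\||x|^2z_k\|\le C$. By (F), the vectors $K_j\eta$ span $\ker L$. Since $\eta$ is real, $\ip{\partial_\mu\eta}\eta=m'$ and $\int x_k\eta\,\partial_j\eta=-m\delta_{jk}$, we have
\begin{equation}\label{eq:dual}
 \ip{z_k}{K_j\eta}=-\delta_{jk}\qquad(0\le j,k\le d).
\end{equation}
By (B), $\E'(e^{iq\cdot x}\eta)=e^{iq\cdot x}(|q|^2\eta-2iq\cdot\nabla\eta)$. Differentiating \eqref{eq:profile} in $\mu$, and this identity in $q$ at $q=0$, gives
\begin{equation}\label{eq:modes}
 L\partial_\mu\eta=-\eta,\qquad L(ix_j\eta)=-2i\partial_j\eta .
\end{equation}
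Finally, $|e^{iq\cdot x}-1|\le|q||x|$ and (C) give
\begin{equation}\label{eq:boost}
 \nH{e^{iq\cdot x}g-\eta}\le C\big(\nH{g-\eta}+|q|\big)\qquad\text{for }|q|\le1 .
\end{equation}

\section{The moving frame and its equation of motion}\label{sec:frame}

We now define the frame, for all $t\ge0$ at once. By \eqref{eq:data}, $\frac12\|\psi_0\|^2=m(\mu_0)+O(\epsilon_0)$. In view of (D) we can define a constant $\mu=\mu_0+O(\epsilon_0)\in I_1$, and then a $C^1$ function $p(t)$, by
\[
 m(\mu)=\frac12\|\psi_0\|^2,\qquad p:=\frac1{2m}\int J(\psi).
\]
Given a position $a$ and a phase $\gamma$, set
\[
 u:=S_{a,2p,\gamma}^{-1}\psi=e^{-i(p\cdot x+\gamma)}\psi(x+a),\qquad \xi:=u-\eta .
\]
Then $J(u)(x)=(J(\psi)-p|\psi|^2)(x+a)$. So, whatever $a$ and $\gamma$ are, $\|u\|=\|\eta\|$ and $\int J(u)=0$. In terms of $\xi$,
\begin{equation}\label{eq:match}
 2\ip\eta\xi=-\|\xi\|^2,\qquad 2\ip{i\partial_j\eta}{\xi}=-\ip{i\partial_j\xi}{\xi}.
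\end{equation}

We start the frame at $a(0)=a_0$, $\gamma(0)=\gamma_0$. The function $g=S_{a_0,v_0,\gamma_0}^{-1}\psi_0$ is within $O(\epsilon_0)$ of $\eta$ in $H^1$, and $J(\eta)=0$. Hence $q:=p(0)-\frac12v_0=\frac1{2m}\int J(g)$ is $O(\epsilon_0)$. As $u(0)=e^{-iq\cdot x}g$, \eqref{eq:boost} yields
\begin{equation}\label{eq:init}
 \nH{\xi(0)}+|2p(0)-v_0|\le C\epsilon_0 .
\end{equation}
For $t\ge0$ we let $(a,\gamma)$ solve
\begin{equation}\label{eq:frame}
\begin{gathered}
 \dot a=2p+\ua,\qquad \dot\gamma=\mu-V(a)+\dot a\cdot p-|p|^2+\alpha_0,\\
 \text{where}\quad \alpha=(\alpha_0,\ua):=\ell\big(u(t)-u(0)\big)\in\R\times\R^d .
\end{gathered}
\end{equation}
Here $\ip{z_k}{u}=\ip{S_{a,2p,\gamma}z_k}{\psi}$ with $z_k\in H^1$. The right-hand sides are therefore continuous in $t$ and globally Lipschitz in $(a,\gamma)$ on bounded time intervals. So \eqref{eq:frame} has a unique global $C^1$ solution, and $\xi$ is continuous in $H^1$.

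\begin{proposition}\label{prop:frame}
Whenever $\nH\xi\le1$,
\begin{align}
 |\dot p+\nabla V(a)|&\le C\big(\eV^2+\nH\xi^2\big),\label{eq:p}\\
 |\dot\alpha+\alpha|&\le C\big(\eV^2+\nH\xi^2+|\alpha|\,\nH\xi\big).\label{eq:alpha}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:V}, the function $Q(x):=\nabla V(x+a)-\nabla V(a)$ satisfies
\begin{equation}\label{eq:Q}
 |Q(x)|\le C\min\big(\eV^2|x|,\ \eV\big).
\end{equation}
By \eqref{eq:balance}, $\dot p+\nabla V(a)=-\frac1{2m}\int Q|u|^2$. Since $|u|^2\le2\eta^2+2|\xi|^2$, we obtain \eqref{eq:p}.

Differentiating the definition of $u$ and using (B), we find
\[
 i\partial_tu=-\Delta u-f(u)+i(\dot a-2p)\cdot\nabla u
 +\big(\dot\gamma-\dot a\cdot p+|p|^2+V(x+a)+\dot p\cdot x\big)u .
\]
With \eqref{eq:frame} and $R:=V(x+a)-V(a)+\dot p\cdot x$, this becomes
\[
 \partial_tu=\sum_{j=0}^d\alpha_jK_ju-i\big(\E'(u)+Ru\big).
\]
We pair this equation with $z_k$. That amounts to the product rule for $\ip{S_{a,2p,\gamma}z_k}{\psi}$, which applies because both factors are continuous in $H^1$ and $C^1$ in $H^{-1}$. By \eqref{eq:dual},
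\begin{equation}\label{eq:key}
 \dot\alpha_k+\alpha_k=\sum_{j=0}^d\alpha_j\ip{z_k}{K_j\xi}+\ip{iRz_k}{u}+\ip{iz_k}{\E'(\eta+\xi)} .
\end{equation}
The sum is $O(|\alpha|\nH\xi)$. Taylor's formula for $V$ and \eqref{eq:p} give
\[
 |R|\le C(\eV^2+\nH\xi^2)(1+|x|^2),
\]
so the second term is $O(\eV^2+\nH\xi^2)$. By (A), the last term is
\begin{equation}\label{eq:N}
 \ip{iz_k}{\E'(\eta+\xi)}=\ip{L(iz_k)}{\xi}+O(\nH\xi^2).
\end{equation}
By \eqref{eq:modes}, $L(iz_0)=\eta/m'$ and $L(iz_j)=-2i\partial_j\eta/m$. Hence \eqref{eq:match} shows that $\ip{L(iz_k)}\xi$ is itself $O(\nH\xi^2)$. This proves \eqref{eq:alpha}.
\end{proof}

\section{Slow variation of the Lyapunov functional}\label{sec:up}

Our Lyapunov functional is $\E(u)-\E(\eta)$. Since $u$ has zero momentum, only the variation $Q$ of the force can change it.

\begin{proposition}\label{prop:up}
For all $t\ge0$, we have $|\partial_t\E(u)|\le C\eV(\eV^2+\nH\xi^2)$.
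\end{proposition}

\begin{proof}
By (B) and the definition of $p$,
\[
 \E(u)=\Ham(\psi)+\mu m-m|p|^2-\frac12\int V|\psi|^2 .
\]
Lemma~\ref{lem:cons} and $\int J(u)=0$ then give
\begin{equation}\label{eq:dE}
 \partial_t\E(u)=-\int\nabla V\cdot\big(J(\psi)-p|\psi|^2\big)=-\int Q\cdot J(u).
\end{equation}
As $\eta$ is real, $|J(u)|\le\eta|\nabla\xi|+|\nabla\eta||\xi|+|\xi||\nabla\xi|$. Use the first bound in \eqref{eq:Q} on the first two terms, and the second bound on the third. The result is $C(\eV^2\nH\xi+\eV\nH\xi^2)$, which implies the claim.
\end{proof}

\section{Lower bound for the Lyapunov functional}\label{sec:low}

The following estimate does not involve the dynamics, and it imposes no orthogonality on $\xi$.

\begin{proposition}\label{prop:low}
There is $\delta_0\in(0,1]$ such that, if $\mu\in I_1$, $\nH\xi\le\delta_0$ and $\|\eta+\xi\|=\|\eta\|$, then
\[
 \nH\xi^2\le C\big(\E(\eta+\xi)-\E(\eta)+|\ell(\xi)|^2\big).
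\]
\end{proposition}

\begin{proof}
Let $g\in H^1$. By (G2) and (F), we can write $g=g_1+\sum_jb_jK_j\eta$ with $\nH{g_1}\le C\nD{Lg}$. By \eqref{eq:dual}, $b=\ell(g_1)-\ell(g)$. Therefore
\begin{equation}\label{eq:inj}
 \nH g\le C\big(\nD{Lg}+|\ell(g)|\big).
\end{equation}
The operators $L$ and $\ell$ are norm continuous in $\mu$, so \eqref{eq:inj} at one $\mu$ implies it at nearby $\mu$ with twice the constant. Hence one constant serves on all of $I_1$.

Since $\E'(\eta)=0$, the second order condition for the minimum in (G1) says that the quadratic form of $L$ is nonnegative on $\eta^\perp$. Put
\[
 \tilde Lg:=Lg+\frac{\ip\eta g}{m'}\,\eta,\qquad
 \tilde g:=g-\frac{\ip\eta g}{m'}\,\partial_\mu\eta\ \in\ \eta^\perp .
\]
By \eqref{eq:modes}, $\ip{\tilde Lg}{g}=\ip{L\tilde g}{\tilde g}\ge0$. Thus $\tilde L$ defines a bounded, symmetric, nonnegative form on all of $H^1$. The Cauchy--Schwarz inequality for this form gives $\nD{\tilde Lg}^2\le C\ip{\tilde Lg}g$. Inserting this in \eqref{eq:inj}, we get
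\[
 \nH g^2\le C\big(\ip{\tilde Lg}{g}+\ip\eta g^2+|\ell(g)|^2\big).
\]
Now take $g=\xi$. Then $\ip\eta\xi^2=\frac14\|\xi\|^4$, and Taylor's formula gives
\[
 \ip{\tilde L\xi}{\xi}=2\big(\E(\eta+\xi)-\E(\eta)\big)+o(\nH\xi^2).
\]
The remainder is uniform in $\mu$, because $F''$ is continuous and $\{\eta_\mu:\mu\in I_1\}$ is compact. For small $\delta_0$ the error terms are absorbed on the left.
\end{proof}

\section{Bound on the fluctuation and proof of the theorems}\label{sec:proof}

It remains to combine the three propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $X(t):=\epsilon^2+\sup_{[0,t]}\nH\xi^2$ is continuous and nondecreasing, and $X(0)\le C\epsilon^2$ by \eqref{eq:init}. Let $\delta\le\delta_0$ be a small constant, and consider times at which $X(t)\le\delta^2$. The constants $C$ below do not depend on $\delta$.

Since $\alpha(0)=0$, we have $\alpha(t)=\int_0^te^{\tau-t}(\dot\alpha+\alpha)(\tau)\,d\tau$. So \eqref{eq:alpha} gives $\sup_{[0,t]}|\alpha|\le CX(t)+C\delta\sup_{[0,t]}|\alpha|$. If $C\delta\le\frac12$, this and \eqref{eq:alpha} yield
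\begin{equation}\label{eq:alphaX}
 |\alpha|+|\dot\alpha|\le CX .
\end{equation}
In particular $|\ell(\xi)|=|\alpha+\ell(\xi(0))|\le C(X+\epsilon_0)$. Also $\E(u(0))-\E(\eta)\le C\epsilon_0^2$, by \eqref{eq:init} and $\E'(\eta)=0$. Propositions~\ref{prop:up} and~\ref{prop:low} now give
\[
 X(t)\le C\epsilon^2+C\eV\int_0^tX(\tau)\,d\tau+CX(t)^2 .
\]
We fix $\delta$ so small that the last term is at most $\frac12X(t)$. By Gronwall's inequality,
\[
 X(t)\le C\epsilon^2e^{C\eV t}.
\]
If $C\epsilon^2e^{CT}<\delta^2$, then $X$ cannot reach $\delta^2$ on $[0,T/\eV]$. Hence $X=O(\epsilon^2)$ on this whole interval.

Finally, define
\[
 v:=\dot a=2p+\ua,\qquad w:=e^{-\frac i2\ua\cdot x}u-\eta .
\]
Then $\psi=S_{a,v,\gamma}(\eta+w)$, and $\nH w=O(\epsilon)$ by \eqref{eq:boost} and \eqref{eq:alphaX}. By \eqref{eq:init}, $v(0)=v_0+O(\epsilon_0)$. The equations $\dot a=v$ and $\dot\mu=0$ hold by definition. Moreover,
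\[
 \tfrac12\dot v=\dot p+\tfrac12\dot{\ua},\qquad
 \dot\gamma=\mu-V(a)+\tfrac14|v|^2-\tfrac14|\ua|^2+\alpha_0 .
\]
By \eqref{eq:p} and \eqref{eq:alphaX}, these are the other two equations in \eqref{eq:newton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We check the hypotheses, using the following classical facts for $0<s<2/d$. Equation \eqref{eq:profile} has a unique positive radial $H^1$ solution $\eta_\mu(x)=\mu^{1/(2s)}\eta_1(\sqrt\mu\,x)$, which decays exponentially together with its gradient \cite{Kw,Ca}. It minimizes the energy at fixed mass \cite{CL}, and its Hessian has the kernel in (F) \cite{W85,Kw,CGNT}. The Cauchy problem satisfies (E) \cite{Ca}. Since $m(\mu)=m(1)\mu^{1/s-d/2}$, all of (B)--(F) and (G1)--(G3) hold. If $s>\frac12$, so does (A), by Sobolev's inequality.

If $s\le\frac12$, then $F$ is $C^2$ but not $C^3$. The third derivative was used only in \eqref{eq:N}, which we verify directly. We have the pointwise bound
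\[
 |f(\eta+\xi)-f(\eta)-f'(\eta)\xi|\le C\eta^{2s-1}|\xi|^2 .
\]
Indeed, by homogeneity we may take $\eta=1$. The bound then follows from smoothness if $|\xi|\le\frac12$, and from $2s+1\le2$ otherwise. Next, $\Delta\eta/\eta$ is bounded, so the interior gradient estimate and Harnack's inequality give $|\nabla\eta|\le C\eta$. By the scaling formula, $|z_k|\le C(1+|x|)\eta$. Thus $|z_k|\eta^{2s-1}$ is bounded, and \eqref{eq:N} follows.
\end{proof}

\appendix
\section{The need for minimality}\label{app}

In this appendix we show that (G1) cannot be deleted from Theorem~\ref{thm:main}, even on the time interval considered in \cite{FGJS}. The reason is that a term depending only on the mass can reverse the sign in (D), while changing solutions only by a phase.

\begin{proposition}
For $d=1$ there is a nonlinearity that satisfies {\rm(A)--(F)}, {\rm(G2)} and {\rm(G3)}, but for which \eqref{eq:dec} fails on $0\le t\le T/(\eV+\epsilon_0^2)$, for every $T>0$.
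\end{proposition}

\begin{proof}
Let $f_0(\psi)=h(|\psi|^2)\psi$, where $h\in C_c^\infty(\R)$ is real and $h(r)=r^3$ on $[0,2]$. For $\omega$ near $1$, the function
\[
 \phi_\omega(x)=(4\omega)^{1/6}\cosh^{-1/3}(3\sqrt\omega\,x)
\]
is a profile of frequency $\omega$ for $f_0$. Its Hessian $L^0$ is that of the supercritical power $|\psi|^6\psi$. It is known that $\ker L^0=\operatorname{span}\{i\phi_\omega,\phi_\omega'\}$, and that at $\omega=1$ there are $\nu>0$ and $Y$ with $\nH Y=1$ and $-iL^0Y=\nu Y$; see \cite[Section~9]{KS}.

Set $\kappa:=12\|\phi_1\|^{-2}$ and $f(\psi):=f_0(\psi)+\kappa\|\psi\|^2\psi$. Solutions for $f$ are solutions for $f_0$ multiplied by $e^{i\kappa\|\psi_0\|^2t}$, and (A), (B), (E), (G3) hold. Since $\|\phi_\omega\|^2=\omega^{-1/6}\|\phi_1\|^2$, the function $\eta_\mu:=\phi_\omega$ solves \eqref{eq:profile} with $\mu=\omega+12\omega^{-1/6}$. Both $\mu$ and the mass have negative derivative in $\omega$ at $\omega=1$. So (C) and (D) hold near $\mu=13$. The Hessian $L=L^0-2\kappa\ip\eta\cdot\eta$ is Fredholm, which gives (G2). If $Lg=0$, then $\ip\eta g=-\ip{\partial_\mu\eta}{Lg}=0$, and so $L^0g=0$. This gives (F).

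Take first $V=0$ and $\psi_0=\phi_1+\epsilon_0Y$. The flow is smooth on $H^1(\R)$. So at each fixed $t$, up to a phase,
\[
 \psi(t)=\phi_1+\epsilon_0e^{\nu t}Y+o(\epsilon_0)\qquad(\epsilon_0\to0).
\]
Near $\phi_1$ the solitary waves form a four-dimensional $C^1$ submanifold of $L^2$. Its tangent space at $\phi_1$ is annihilated by $(iL^0)^2$, so it does not contain $Y$. For small $\epsilon_0$, the $L^2$ distance from $\psi(t)$ to the solitary waves therefore exceeds $c\,\epsilon_0e^{\nu t}$, with $c>0$ independent of $t$. Since $f_0$ is globally Lipschitz, Gronwall's inequality in $L^2$ and dominated convergence show that the same holds for $V=\sin(\eV x)$ once $\eV$ is small enough. Choose $t$ large, then $\epsilon_0$ small, and then $\eV\le\epsilon_0$ small. This contradicts any bound $\|w\|\le C\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} W.~K. Abou Salem. Solitary wave dynamics in time-dependent potentials. \emph{J. Math. Phys.} 49:032101, 2008. arXiv:0707.0272.

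\bibitem{AC} A.~H. Ardila and R.~Carles. Soliton dynamics for the cubic--quintic nonlinear Schr\"odinger equation with a potential. Preprint, 2026. arXiv:2609.25648.

\bibitem{Ba} J.~Baumgarte. Stabilization of constraints and integrals of motion in dynamical systems. \emph{Comput. Methods Appl. Mech. Engrg.} 1:1--16, 1972.

\bibitem{BGM} V.~Benci, M.~Ghimenti and A.~M. Micheletti. The nonlinear Schr\"odinger equation: solitons dynamics. \emph{J. Differential Equations} 249:3312--3341, 2010. arXiv:0812.4152.

\bibitem{BJ} J.~C. Bronski and R.~L. Jerrard. Soliton dynamics in a potential. \emph{Math. Res. Lett.} 7:329--342, 2000.

\bibitem{Ca} T.~Cazenave. \emph{Semilinear Schr\"odinger Equations}. Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CL} T.~Cazenave and P.-L. Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} 85:549--561, 1982.

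\bibitem{CGNT} S.-M. Chang, S.~Gustafson, K.~Nakanishi and T.-P. Tsai. Spectra of linearized operators for NLS solitary waves. \emph{SIAM J. Math. Anal.} 39:1070--1111, 2007. arXiv:math/0611483.

\bibitem{FGJS} J.~Fr\"ohlich, S.~Gustafson, B.~L.~G. Jonsson and I.~M. Sigal. Solitary wave dynamics in an external potential. \emph{Comm. Math. Phys.} 250:613--642, 2004. Section numbers refer to arXiv:math-ph/0309053.

\bibitem{FTY} J.~Fr\"ohlich, T.-P. Tsai and H.-T. Yau. On the point-particle (Newtonian) limit of the non-linear Hartree equation. \emph{Comm. Math. Phys.} 225:223--274, 2002.

\bibitem{GSS} M.~Grillakis, J.~Shatah and W.~Strauss. Stability theory of solitary waves in the presence of symmetry. I. \emph{J. Funct. Anal.} 74:160--197, 1987.

\bibitem{HZ} J.~Holmer and M.~Zworski. Soliton interaction with slowly varying potentials. \emph{Int. Math. Res. Not.}, 2008. arXiv:0709.0478.

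\bibitem{JFGS} B.~L.~G. Jonsson, J.~Fr\"ohlich, S.~Gustafson and I.~M. Sigal. Long time motion of NLS solitary waves in a confining potential. \emph{Ann. Henri Poincar\'e} 7:621--660, 2006. arXiv:math-ph/0503009.

\bibitem{Ke} S.~Keraani. Semiclassical limit for nonlinear Schr\"odinger equation with potential. II. \emph{Asymptot. Anal.} 47:171--186, 2006.

\bibitem{KS} J.~Krieger and W.~Schlag. Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension. \emph{J. Amer. Math. Soc.} 19:815--920, 2006. arXiv:math/0501126.

\bibitem{Kw} M.~K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.} 105:243--266, 1989.

\bibitem{St} W.~Stannat. Stability of travelling waves in stochastic Nagumo equations. Preprint, 2013. arXiv:1301.6378.

\bibitem{W85} M.~I. Weinstein. Modulational stability of ground states of nonlinear Schr\"odinger equations. \emph{SIAM J. Math. Anal.} 16:472--491, 1985.

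\bibitem{W86} M.~I. Weinstein. Lyapunov stability of ground states of nonlinear dispersive evolution equations. \emph{Comm. Pure Appl. Math.} 39:51--68, 1986.

\end{thebibliography}
\end{document}
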